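\documentclass[10pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\gap}{\mathrm{gap}}

\title{A flat plane theorem for two--dimensional complexes of\\ relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the fundamental group of a nonpositively curved $2$--complex of relatively hyperbolic groups with full relatively quasiconvex edge groups and finite face groups. We assume neither that the universal cover $X$ is hyperbolic nor that the action is acylindrical. Suppose the graph of groups over the $1$--skeleton is hyperbolic relative to subgroups of its vertex groups. We show that $G$ is hyperbolic relative to the same subgroups exactly when every flat of $X$ contains infinitely many $G$--orbits of pairs of adjacent faces, and that its relative Dehn function is always at most quadratic. For hyperbolic local groups this gives a necessary and sufficient condition for $G$ to be hyperbolic: the flaring condition of Bestvina and Feighn, together with the condition on flats. An example shows that $G$ can be hyperbolic when $X$ is not.
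\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

For a finite graph of hyperbolic groups with quasiconvex edge groups, we know exactly when the fundamental group is hyperbolic. Bestvina and Feighn \cite{BF} showed that their flaring condition is sufficient, and Gersten \cite{Gersten} showed that it is necessary. Relative versions were proved by Dahmani \cite{Dahmani} and by Mj and Reeves \cite{MR}, among others. M.~Kapovich \cite[Problem 90]{Kapovich} asked for a generalization to complexes of groups. Mj and Sardar \cite{MS} treated metric bundles, and Halder \cite{Halder} treated trees of such bundles. Martin \cite{Martin} treated acylindrical actions on hyperbolic CAT$(0)$ complexes. His theorem was carried to combinatorial nonpositive curvature by Martin and Osajda \cite{MO}, and to relatively hyperbolic local groups by Pal and Paul \cite{PP} and Alizadeh \cite{Alizadeh}.

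All of these theorems assume that the base space is hyperbolic. As we will see below, a hyperbolic group need not satisfy this assumption, so it cannot be part of a necessary and sufficient condition. We find the condition that replaces it in the following setting, which includes the nonspherical triangles of groups of Gersten and Stallings \cite{Stallings} whose local groups are of the kind listed.

\begin{assumption}\label{standing}
$X$ is a CAT$(0)$ simplicial $M_\kappa$--complex of dimension at most $2$, where $\kappa\le 0$. The group $G$ acts cocompactly on $X$ by simplicial isometries, and the stabilizer $G_\sigma$ of a simplex $\sigma$ fixes it pointwise. Further,
\begin{enumerate}
\item each vertex stabilizer is a finitely generated relatively hyperbolic group,
\item each edge stabilizer is a finitely generated, full relatively quasiconvex subgroup of the stabilizers of its endpoints, and
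\item each triangle stabilizer is finite.
\end{enumerate}
\end{assumption}

Let $T$ be the universal cover of the $1$--skeleton $X^{(1)}$, and let $\tG$ be the fundamental group of the quotient graph of groups of $X^{(1)}$. Then $\tG$ acts on the tree $T$, and there is an exact sequence
\[1\longrightarrow K\longrightarrow \tG\longrightarrow G\longrightarrow 1,\qquad K=\pi_1(X^{(1)}).\]
A subgroup of $\tG$ which fixes a vertex of $T$ injects into $G$, and we identify it with its image.

A \emph{flat} is an isometrically embedded Euclidean plane. Since $X$ has dimension at most $2$, a flat is a subcomplex. We say that a flat has \emph{finite type} if the pairs of its triangles which share an edge lie in finitely many $G$--orbits.

\begin{theorem}\label{main}
Let $G$ and $X$ satisfy Assumption \ref{standing}. Suppose $\tG$ is hyperbolic relative to a finite collection $\PP$ of finitely generated subgroups, each of which fixes a vertex of $T$.
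\begin{enumerate}
\item $G$ is finitely presented relative to $\PP$, and its relative Dehn function is at most quadratic.
\item $G$ is hyperbolic relative to $\PP$ if and only if $X$ contains no flat of finite type.
\end{enumerate}
\end{theorem}

Thus a combination theorem for graphs of groups whose parabolic subgroups are elliptic yields one in dimension two. When the local groups are hyperbolic, the hypothesis on $\tG$ is also necessary, and we obtain a complete answer to Kapovich's problem in our setting.

\begin{theorem}\label{absolute}
Let $G$ and $X$ satisfy Assumption \ref{standing}, with hyperbolic vertex stabilizers and quasiconvex edge stabilizers. Then $G$ is hyperbolic if and only if both of the following hold.
\begin{enumerate}
\item $\tG$ is hyperbolic. Equivalently, the graph of groups over the $1$--skeleton satisfies the flaring condition of Bestvina and Feighn.
\item $X$ contains no flat of finite type.
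\end{enumerate}
\end{theorem}

If $X$ is a tree, the second condition is empty and this is the theorem of Bestvina--Feighn and Gersten. If all stabilizers are finite, the first condition is automatic, every flat has finite type, and this is the Flat Plane Theorem \cite[III.H.1.5]{BH} in dimension two. If $X$ is hyperbolic and the action is acylindrical, then Theorem \ref{main} and \cite{Dahmani} give the relative hyperbolicity in \cite{Alizadeh} under Assumption \ref{standing}, without constructing a boundary. We do not recover all of \cite{Martin} or \cite{Alizadeh}, since those papers allow higher dimensions and infinite triangle stabilizers. Our argument needs the finiteness of triangle stabilizers, and we do not settle the problem without it.

Here is an example showing why the words ``of finite type'' are needed. Let $A$ be a free group and let $\phi$ be an automorphism whose mapping torus $M=A\rtimes_\phi\langle t\rangle$ is hyperbolic, as in \cite{Brinkmann}. The subgroup $\langle t\rangle$ is maximal cyclic, hence malnormal, so
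\[G=M*_{\langle t\rangle}M=(A*A)\rtimes_{\phi*\phi}\langle t\rangle\]
is hyperbolic by \cite{BF}. Let $T_0$ be the Bass--Serre tree of this amalgam, and let $G$ act on $\mathbb R$ through its map to $\langle t\rangle$. The diagonal action on the square complex $X=T_0\times\mathbb R$ is cocompact. Vertices, and edges in the $\mathbb R$ direction, are stabilized by copies of $A$. The other edges and the squares have trivial stabilizers. After subdivision Assumption \ref{standing} holds. So $G$ is hyperbolic although every point of $X$ lies in a flat. The reason is that two squares which meet along an edge in the $\mathbb R$ direction differ by an element of $A$. As we move along that line, this element is transformed by powers of $\phi$, and so it does not stay bounded.

The paper is organized as follows. Section \ref{sec:background} collects the results we quote. In Section \ref{sec:Z} we build a graph $Z$ over $X$ and attach a number, the gap, to each pair of adjacent triangles. Section \ref{sec:filling} fills loops so that the gaps are bounded on average. Section \ref{sec:flats} shows that inside a flat, a bound on average improves to a uniform bound. Section \ref{sec:proofs} proves the two theorems.

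\section{Background}\label{sec:background}

\subsection{Relatively Hyperbolic Groups}

Let $H$ be a group with a finite generating set $S$, and let $\PP$ be a finite collection of finitely generated subgroups. A \emph{word} is a word whose letters are elements of $S^{\pm1}$ or of members of $\PP$, and $|w|$ is its number of letters. A \emph{finite relative presentation} is a finite set $\mathcal R$ of words which normally generates the kernel of
\[F=F(S)*\big(\mathop{*}_{P\in\PP}P\big)\longrightarrow H.\]
The \emph{relative area} of a word in this kernel is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product equals it in $F$. The \emph{relative Dehn function} bounds relative area in terms of length.

We use two equivalent descriptions of relative hyperbolicity \cite{Osin,GM,Hruska}. The first is that there is a finite relative presentation with linear relative Dehn function. The second is that the \emph{cusped space}, obtained from the Cayley graph by attaching a combinatorial horoball to each peripheral coset, is hyperbolic. The cusped space is a locally finite graph on which $H$ acts properly, and its boundary is the Bowditch boundary. We allow $\PP$ to be empty.

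\begin{lemma}\cite[Theorem 3.26]{Osin}\label{osin}
Let $(H,\PP)$ be relatively hyperbolic. The Cayley graph $\widehat\Gamma$ of $H$ with respect to $S\cup\bigcup\PP$ is hyperbolic. Moreover there is $\nu$ so that each vertex on a side of a geodesic triangle in $\widehat\Gamma$ is at $S$--distance at most $\nu$ from a vertex on one of the other two sides.
\end{lemma}

A relatively quasiconvex subgroup is \emph{full} if its intersection with each maximal parabolic subgroup is finite or has finite index in that parabolic subgroup. This is the only property of such subgroups that we need.

\begin{lemma}[Limit Set Property, \cite{Yang}; see also {\cite[Section 2.2]{Alizadeh}}]\label{limitset}
If the limit sets of two full relatively quasiconvex subgroups meet, then the intersection of the subgroups is infinite.
\end{lemma}

\subsection{Hyperbolic Spaces}

We use stability of quasigeodesics freely. We also use the fact that a geodesic in a $\delta$--hyperbolic space lies within $\delta\log_2L+1$ of any path of length at most $L\ge1$ with the same endpoints \cite[III.H.1.6]{BH}. The next lemma is the usual statement about broken geodesics.

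\begin{lemma}\label{broken}
Fix $m\ge1$ and consider a sequence of tuples $(x_0,\dots,x_m)$ in a hyperbolic space. If each $d(x_{i-1},x_i)$ tends to infinity and each Gromov product $(x_{i-1},x_{i+1})_{x_i}$ with $0<i<m$ stays bounded, then $d(x_0,x_m)$ tends to infinity.
\end{lemma}

The following is a qualitative form of a lemma of Olshanskii. It is important that the constants do not depend on the number of sides.

\begin{lemma}\cite[Lemma 1.7]{Olshanskii}\label{polygon}
For each $\delta$ there is an integer $D$ with the following property. For every $M$ there is $a$ so that in any geodesic $n$--gon of perimeter greater than $an$ in a $\delta$--hyperbolic space, some side has a subsegment of length $M$ lying in the $D$--neighborhood of one other side.
\end{lemma}

A \emph{tree of hyperbolic spaces} has uniformly hyperbolic vertex and edge spaces, and its incidence maps are uniform quasi-isometric embeddings. A \emph{$k$--section} over a segment of the tree picks a point in the space over each vertex of the segment, so that the points over adjacent vertices are at distance at most $k$ in the part of the total space lying over their edge. We use the Bestvina--Feighn theorem in the form given by Kapovich and Sardar.

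\begin{theorem}\cite{BF,KS}\label{BFKS}
Suppose a tree of hyperbolic spaces has the following \emph{uniform flaring} property. For every $k$ there is $M$ so that for every $B$ there is a bound on the length of segments carrying two $k$--sections whose distance in the vertex spaces is greater than $M$ at all interior vertices and at most $B$ at the two ends. Then the total space is hyperbolic.
\end{theorem}

\subsection{The Complex $X$}

From now on Assumption \ref{standing} is in force. The link of a vertex of $X$ is a metric graph in which every closed edge path without backtracking has length at least $2\pi$ \cite[II.5]{BH}. Such a path of length exactly $2\pi$ is an isometrically embedded circle, and we call it a \emph{flat cycle}. Since $X$ has finitely many shapes of triangles, the number of edges in a flat cycle is bounded.

\begin{lemma}\label{angle}
Let $e\ne e'$ be edges of $X$ at a vertex $v$. If $G_e\cap G_{e'}$ is infinite, then $e$ and $e'$ are at distance at least $\pi$ in the link of $v$.
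\end{lemma}
\begin{proof}
Otherwise they are joined in the link by a unique geodesic. The group $G_e\cap G_{e'}$ fixes this geodesic, so it fixes a triangle of $X$ and is finite.
\end{proof}

\section{Constructing $Z$}\label{sec:Z}

\subsection{Fibers and Gaps}

Choose a free $G$--set $\Omega$ with finitely many orbits and an equivariant surjection $\rho$ from $\Omega$ to the set of simplices of $X$. For a simplex $\sigma$, let
\[Z_\sigma=\{\omega\in\Omega\mid\sigma\subseteq\rho(\omega)\}.\]
If $\tau$ is a face of $\sigma$, then $Z_\sigma\subseteq Z_\tau$. The group $G_\sigma$ acts freely on $Z_\sigma$ with finitely many orbits. In particular $Z_\sigma$ is finite when $\sigma$ is a triangle. Since the stabilizers are finitely generated, we can equivariantly make each $Z_\sigma$ the vertex set of a connected locally finite graph. We write $d_\sigma$ for its metric. The inclusions $Z_\sigma\subseteq Z_\tau$ are uniformly Lipschitz.

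\begin{definition}
Let $Z$ be the disjoint union of the graphs $Z_v$ over the vertices $v$ of $X$, together with one \emph{horizontal edge} for each edge $e=[v,v']$ and each $\omega\in Z_e$. This edge joins the copies of $\omega$ in $Z_v$ and $Z_{v'}$. There is a projection $Z\to X^{(1)}$, and we let $\tZ\to T$ be its pullback to $T$.
\end{definition}

The graphs $Z$ and $\tZ$ are connected and locally finite, and $G$ and $\tG$ act on them properly and cocompactly. Pairs of points at bounded distance fall into finitely many orbits, and each point of $\Omega$ lies in finitely many $Z_\sigma$. This has a consequence we will use often:
\begin{equation}\label{proper}
\text{a bound on the distance in $Z$, $\tZ$ or $Z_v$ between two points of $Z_\sigma$ gives a bound on $d_\sigma$.}
\end{equation}
The same is true of a bound in any locally finite graph on which the relevant group acts properly, such as its cusped space.

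\begin{definition}
If $\sigma,\sigma'$ are distinct triangles which share an edge $e$, their \emph{gap} is $d_e(Z_\sigma,Z_{\sigma'})$.
\end{definition}

The gap is $G$--invariant. For a given $\sigma$ and $W$, only finitely many triangles $\sigma'$ have gap at most $W$ with $\sigma$. Hence \emph{a flat has finite type exactly when its gaps are bounded}.

\subsection{Pictures}

We record fillings by pictures, which are dual to van Kampen diagrams. Pictures and their curvature count are standard tools; see \cite{BP}.

\begin{definition}
Let $c$ be an edge loop in $Z$. A \emph{picture} for $c$ is a disc containing finitely many interior points, called \emph{nodes}, and finitely many \emph{arcs} with disjoint interiors. An arc is either a closed curve or has its ends at nodes or on the boundary circle, and three arcs end at each node. Each complementary \emph{region} is labeled by a vertex of $X$, so that
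\begin{enumerate}
\item the labels on the two sides of an arc are the two endpoints of an edge of $X$,
\item the three labels around a node span a triangle of $X$, and
\item the ends of arcs on the boundary circle correspond, in cyclic order, to the horizontal edges of $c$, and the labels along the boundary are those of the projection of $c$.
\end{enumerate}
The picture is \emph{reduced} if no arc joins two nodes which span the same triangle.
\end{definition}

Consider an arc which is not closed, and let $e$ be its edge. Each of its ends determines a subset of $Z_e$. An end at a node spanning $\sigma$ determines $Z_\sigma$, and an end on the boundary determines the point $\omega$ of the corresponding horizontal edge. The \emph{cost} of the arc is the $d_e$--distance between these two subsets. The cost of the picture is the sum of the costs of its arcs, where closed arcs cost nothing. In a reduced picture, the cost of an arc between two nodes is the gap of their triangles.

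If an arc joins two nodes which span the same triangle, we can delete the arc and the two nodes, and connect the four loose ends in pairs. So a picture for $c$ with the least possible number of nodes is reduced.

Each corner of a region at a node corresponds to a corner of a triangle of $X$, and so it has an angle. Let $\theta(U)$ be the sum of these angles in a region $U$. We call $U$ \emph{flat} if it is a disc, it does not meet the boundary circle, and $\theta(U)=2\pi$.

\begin{lemma}[Curvature]\label{curvature}
There is $C_0$ with the following property. In a reduced picture with $h$ ends on the boundary, at most $C_0h$ nodes have a corner in a region which is not flat. If $\kappa<0$, the picture has at most $C_0h$ nodes in total.
\end{lemma}
\begin{proof}
Repeatedly erase any closed arc which bounds a disc containing no other arc. This does not change the nodes. It can turn a region into a flat one, so we always regard a picture as having been simplified in this way.

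Suppose there are $N$ nodes and $E$ arcs which are not closed. Then $2E=3N+h$ and $\sum_U\chi(U)-E+N=1$. At most $\max(h,1)$ regions meet the boundary circle. Separating these from the interior regions gives
\[\Big(\pi N-\sum_U\theta(U)\Big)+\sum_{U\text{ interior}}\big(\theta(U)-2\pi\chi(U)\big)+\sum_{U\text{ boundary}}\theta(U)\le\pi h.\]
The first term is nonnegative, and when $\kappa<0$ it is at least a fixed positive multiple of $N$. The boundary of an interior disc region gives a closed path in a link. This path has no backtracking because the picture is reduced, so $\theta(U)\ge2\pi$. Every other interior region has $\chi(U)\le0$. Thus all the summands are nonnegative. Since only finitely many angles occur in $X$, the summand of each region which is not flat is at least a fixed positive multiple of its number of corners.
\end{proof}

\section{Filling Loops}\label{sec:filling}

In this section and the next, $(\tG,\PP)$ is as in Theorem \ref{main}. Fix a finite generating set $S$ and a finite relative presentation $\mathcal R$ for $\tG$. For each $G$--orbit of triangles, choose a word $r_i$ representing an element of $K=\pi_1(X^{(1)})$ which is freely homotopic to the boundary of a triangle in that orbit. The $r_i$ normally generate $K$ in $\tG$, because $X$ is simply connected. So $\mathcal R\cup\{r_i\}$ is a finite relative presentation for $G$.

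For a word $w$ which is trivial in $G$, let $N(w)$ be the least $N$ so that $w$ is equal in $\tG$ to a product of $N$ conjugates of the $r_i^{\pm1}$. The conjugating elements could be very long. The next proposition shows that they can be chosen at a linear total cost. Its proof, by shortening a system of cuts, follows a method of Olshanskii for diagrams with holes over hyperbolic groups \cite{Olshanskii89,Olshanskii}.

\begin{proposition}[Short Cuts]\label{cuts}
There is $C_1$ so that any word $w$ which is trivial in $G$ is equal in $F$ to a product of $N(w)$ conjugates of the $r_i^{\pm1}$ and at most $C_1(|w|+N(w))$ conjugates of elements of $\mathcal R^{\pm1}$.
\end{proposition}
\begin{proof}
Let $N=N(w)$. Consider labeled planar graphs of the following kind. There is an outer circle labeled $w$. Inside it is a finite tree whose edges are labeled by letters, attached to the circle at its root. Attached to vertices of the tree are $N$ loops, each labeled by some $r_i^{\pm1}$ and bounding a face of its own. One face remains inside the circle, and we require its boundary word to be trivial in $\tG$. Such a graph exists by the definition of $N$. Choose one whose tree has the least number $\ell$ of edges.

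Every leaf other than the root carries a loop. Cutting the tree at its root, its branch points and the vertices carrying loops therefore divides it into at most $2N$ \emph{segments}. By minimality each segment is labeled by a geodesic of the graph $\widehat\Gamma$ of Lemma \ref{osin}. The boundary of the remaining face gives a geodesic polygon in $\widehat\Gamma$. It has two sides for each segment, and one side of length at most $1$ for each letter of $w$ and of the loops.

\begin{claim}
$\ell$ is at most a constant times $|w|+N$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $D$ and $\nu$ be as in Lemmas \ref{polygon} and \ref{osin}, and let $k_0$ be the number of elements of $S$--length at most $2\nu$. Take $M$ much larger than $k_0D+\nu$. If $\ell$ is more than a suitable constant times $|w|+N$, then Lemma \ref{polygon} gives a subsegment $I$ of one side, of length $M$, which lies within $D$ of another side. The side containing $I$ belongs to a segment $s$. Let $J$ be $I$ with $D+1$ edges removed from each end.

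Let $x$ be a vertex of $J$, and let $x'$ be a vertex of the other side with $d(x,x')\le D$. Suppose their images in the tree are more than $D$ apart. Draw a chord across the face from $x$ to $x'$, and label it by a geodesic of $\widehat\Gamma$. This cuts the face into two faces with trivial boundary words. The path in the tree from $x$ to $x'$ begins with $D+1$ edges of $s$, and these separate the two new faces. Deleting them gives a graph of the required kind with a shorter tree, which is impossible.

So the images of $x$ and $x'$ in the tree are at most $D$ apart, and the other side is the second side belonging to $s$. Write $u$ for the label of $s$, read away from the root. The boundary word of the face contains a subword $uAu^{-1}$, where $A$ reads around the part of the graph beyond $s$. The word $A$ represents an element of $K$. Hence the two sides belonging to $s$ differ by left translation by an element $a\in K$, conjugate to $A^{\pm1}$. We have shown that
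\[d(x,ax)\le2D\quad\text{for every vertex $x$ of $J$.}\]
If two distinct vertices $y,y'$ of $J$ had $y^{-1}ay=y'^{-1}ay'$, we could collapse the part of $s$ between them without changing the element $uAu^{-1}$ of $\tG$. So by minimality,
\begin{equation}\label{distinct}
\text{the elements $y^{-1}ay$, for vertices $y$ of $J$, are pairwise distinct.}
\end{equation}

Now let $x$ be a middle vertex of $J$ and let $0\le k\le k_0$. The endpoints of $a^kJ$ are within $2k_0D$ of those of $J$. Apply Lemma \ref{osin} twice to the resulting quadrilateral. Since $a^kx$ is far from its two short sides, we get $a^kx=x_ku_k$, where $x_k$ is a vertex of $J$ and $u_k$ has $S$--length at most $2\nu$. There are $k\ne k'$ with $u_k=u_{k'}$. Since
\[x_k^{-1}ax_k=u_k(x^{-1}ax)u_k^{-1},\]
statement \eqref{distinct} forces $x_k=x_{k'}$, and therefore $a^k=a^{k'}$. The group $K$ is free, so $a=1$. This contradicts \eqref{distinct}.
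\end{proof}

Let $t$ be the word read around the tree and its loops. In $F$ it is a product of $N$ conjugates of the $r_i^{\pm1}$. The word $t^{-1}w$ is trivial in $\tG$, and by the claim its length is at most a constant times $|w|+N$. The proposition follows because the relative Dehn function of $\tG$ is linear.
\end{proof}

Next we turn words into loops of $Z$. Fix a basepoint $z_0\in\tZ$, and for each $s\in S$ fix a path from $z_0$ to $sz_0$. For each $P\in\PP$, fix a path $\gamma_P$ from $z_0$ to a point $z_P$ in the fiber over a vertex fixed by $P$. Represent a letter $p\in P$ by $\gamma_P$, followed by a path in that fiber from $z_P$ to $pz_P$, followed by the reverse of $p\gamma_P$. Concatenating translates of these paths and projecting to $Z$, each word $w$ which is trivial in $G$ gives a loop $c(w)$. The number of its horizontal edges is at most a constant times $|w|$.

\begin{corollary}\label{cheap}
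There is $C_2$ so that for every word $w$ which is trivial in $G$, the loop $c(w)$ has a reduced picture with $N(w)$ nodes and cost at most $C_2(|w|+N(w))$.
\end{corollary}
\begin{proof}
For $r\in\mathcal R$, the projection of $c(r)$ is nullhomotopic in $X^{(1)}$, so $c(r)$ has a picture with no nodes. Each $c(r_i)$ has a picture with one node. Fix these finitely many pictures. A relation among letters of a single $P\in\PP$ has a picture with no nodes and cost zero, because the translates of $\gamma_P$ cancel exactly.

Proposition \ref{cuts} gives a van Kampen diagram for $w$ whose cells are of these three kinds. Place the appropriate translate of a fixed picture in each cell. They fit together into a picture for $c(w)$ with $N(w)$ nodes. Where two arcs are joined, their ends determine the same point of $Z_e$. So by the triangle inequality, the total cost is at most the sum of the costs in the cells. This gives the bound.

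Any picture for $c(w)$ with $N$ nodes expresses the projection of $c(w)$ in $\pi_1(X^{(1)})$ as a product of $N$ conjugates of boundaries of triangles. Hence $N\ge N(w)$. So our picture has the least possible number of nodes, and it is reduced.
\end{proof}

\section{Gaps in Flats}\label{sec:flats}

\subsection{Around a Vertex}

A flat cycle at a vertex $v$ is a cyclic sequence $e_1,\sigma_1,\dots,e_k,\sigma_k$ of edges and triangles at $v$. We write $\gap(e_i)$ for the gap of $\sigma_{i-1}$ and $\sigma_i$. Two edges are \emph{opposite} if they cut the cycle into two arcs of length $\pi$.

\begin{lemma}[Opposite Edges]\label{opposite}
There is $W_0$ so that in every flat cycle, either all gaps are at most $W_0$, or there are two opposite edges and all the other gaps are at most $W_0$.
\end{lemma}
\begin{proof}
Suppose the $n$th cycle in some sequence fails the conclusion with $W_0=n$. After translating and taking a subsequence, $v$ and $k$ are constant, and each $\gap(e_i)$ either stays bounded or tends to infinity. In the second case we call $e_i$ \emph{long}. There is at least one long edge. We get a contradiction by showing that, along a further subsequence, there are exactly two and they are opposite.

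Choose $z_i\in Z_{\sigma_i}$ and map $Z_v$ equivariantly to the cusped space of $G_v$. By \eqref{proper}, the distance from $z_{i-1}$ to $z_i$ in the cusped space tends to infinity exactly when $e_i$ is long. The triangle inequality then shows that there are at least two long edges. They cut the cycle into arcs, and the points $z_i$ on any one arc stay a bounded distance apart.

Consider the arc from a long edge $e_i$ to the next long edge $e_j$. After a subsequence, the Gromov product $(z_{i-1},z_j)_{z_i}$ is bounded or tends to infinity. In the second case call the arc \emph{sharp}. At least two arcs are sharp. Otherwise we could start at the sharp arc, if there is one, and go once around the cycle, contradicting Lemma \ref{broken}.

\begin{claim}
Along a subsequence, a sharp arc has length $\pi$.
\end{claim}
\begin{proof}[Proof of Claim]
Translate by elements of $G_v$ so that $z_i$ lies in a fixed finite set. The gaps inside the arc are bounded, so there are finitely many possibilities for $\sigma_i,\dots,\sigma_{j-1}$. After a subsequence, $e_i$ and $e_j$ are constant. The points $z_{i-1}\in Z_{e_i}$ and $z_j\in Z_{e_j}$ then subconverge to a common point of the Bowditch boundary of $G_v$. This point lies in the limit sets of both $G_{e_i}$ and $G_{e_j}$. By Lemmas \ref{limitset} and \ref{angle}, the distance from $e_i$ to $e_j$ in the link is at least $\pi$. The cycle has length $2\pi$, so both of its arcs between these edges have length $\pi$.
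\end{proof}

Two arcs of length $\pi$ fill the cycle. So there are exactly two long edges, and they are opposite.
\end{proof}

\subsection{Along a Line}

A \emph{flat disc} is an isometrically embedded open Euclidean disc in $X$. An edge $e$ which lies in a flat disc has one triangle on each side of it in the disc, and we again write $\gap(e)$ for their gap. The next lemma is what turns a bound on average into a uniform bound.

\begin{lemma}[Uniform Gaps]\label{uniform}
There is $W$ with the following property. For every $C$ and all sufficiently large $R$, if the gaps in a flat disc of radius $R$ centered at the midpoint of an edge $e_0$ are at most $CR^2$, then $\gap(e_0)\le W$.
\end{lemma}
\begin{proof}
In this proof, \emph{bounded} means bounded independently of $C$, $R$ and the disc. We may assume $\gap(e_0)>W_0$. By Lemma \ref{opposite}, at each endpoint of $e_0$ there is an opposite edge in the disc, and all other gaps at that endpoint are at most $W_0$. Continue in this way in both directions. Stop at the first edge which has gap at most $W_0$ or is at distance at least $R/2$ from the center. This gives consecutive edges $e_{-m},\dots,e_n$ of a straight segment.

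For each $i$, choose $\alpha_i\in Z_\sigma$ for the triangle $\sigma$ on the left of $e_i$, and choose $\beta_i$ in the same way on the right. The left triangles of $e_i$ and $e_{i+1}$ are joined around their common vertex $v$ by boundedly many steps, each with gap at most $W_0$. So $d_v(\alpha_i,\alpha_{i+1})$ is bounded, and so is $d_v(\beta_i,\beta_{i+1})$.

Lift the segment to a geodesic of $T$. Regard $\alpha_i$ and $\beta_i$ as points of $\tZ$ over the initial vertex of the lift of $e_i$, and map $\tZ$ equivariantly to the cusped space $\mathcal C$ of $(\tG,\PP)$. Each member of $\PP$ fixes a vertex of $T$, so there is a coarsely Lipschitz map $\mathcal C\to T$ which agrees with the projection of $\tZ$ up to bounded error. It follows that $(\alpha_i)$ and $(\beta_i)$ are quasigeodesics in $\mathcal C$ with bounded constants.

Join $\alpha_{-m}$ to $\beta_{-m}$ and $\alpha_n$ to $\beta_n$ by geodesics of $\mathcal C$. The resulting quadrilateral is thin, so $\alpha_0$ is a bounded distance from some $\beta_i$ or from one of these two geodesics. Consider the geodesic $[\alpha_n,\beta_n]$; the other is treated in the same way.

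If $\gap(e_n)\le W_0$, this geodesic has bounded length, so a point near it is near $\beta_n$. Otherwise $n$ is at least a fixed positive multiple of $R$. The points $\alpha_n$ and $\beta_n$ are joined by a path of length $O(CR^2)$ whose image in $T$ is a bounded distance from the lift of $e_n$. So $[\alpha_n,\beta_n]$ lies within $O(\log(CR^2))$ of that path. Projecting to $T$ shows that it is far from $\alpha_0$ once $R$ is large.

Thus $\alpha_0$ is a bounded distance from some $\beta_i$. Projecting to $T$ again bounds $|i|$, so the distance from $\alpha_0$ to $\beta_0$ in $\math{C}$ is bounded. By \eqref{proper}, so is $\gap(e_0)$.
\end{proof}

\begin{lemma}\label{compactness}
If $X$ contains flat discs of arbitrarily large radius whose gaps are at most $W$, then it contains a flat of finite type.
\end{lemma}
\begin{proof}
After translating and taking a subsequence, one triangle $\sigma$ lies in all the discs and contains their centers. For each $n$, only finitely many triangles can be reached from $\sigma$ in $n$ steps of gap at most $W$. So for each fixed radius, the concentric discs of that radius lie in one finite subcomplex. A diagonal argument gives a flat whose gaps are at most $W$.
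\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{$G$ is relatively hyperbolic}

\begin{proposition}\label{linear}
Let $(\tG,\PP)$ be as in Theorem \ref{main}, and suppose $X$ contains no flat of finite type. Then $N(w)$ is at most a constant times $|w|$ for every word $w$ which is trivial in $G$.
\end{proposition}
\begin{proof}
If $\kappa<0$, this follows from Corollary \ref{cheap} and Lemma \ref{curvature}. So let $\kappa=0$, and suppose that $N(w)/|w|$ is unbounded. Fix a large $R$. Choose $w$ so that this ratio is very large in terms of $R$, and write $N=N(w)$. Take the picture given by Corollary \ref{cheap}. Its cost is at most $2C_2N$.

Take a copy of the triangle of each node, and glue two copies along an edge for each arc joining two nodes. This gives a piecewise Euclidean surface $\Sigma$ with boundary, possibly disconnected, together with a map $\Sigma\to X$. Flat regions give interior vertices of $\Sigma$ with angle $2\pi$. The map is a local isometric embedding at these vertices, since flat cycles are isometrically embedded in links. It is a local isometric embedding along interior edges because the picture is reduced.

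Call a triangle of $\Sigma$ \emph{deep} if its barycenter is more than $5R$ from the boundary and from every vertex which does not come from a flat region. A triangle which is not deep can be joined to one with a corner in a nonflat region by a chain of adjacent triangles, whose length is bounded in terms of $R$. Each triangle has at most three neighbors. So by Lemma \ref{curvature}, at most $C(R)|w|$ triangles are not deep. By our choice of $w$, at least $N/2$ triangles are deep.

For a deep triangle $\sigma$, the exponential map at its barycenter is defined on the Euclidean disc of radius $5R$. Its composition with $\Sigma\to X$ is a local isometric embedding of a convex set. Local geodesics in $X$ are geodesics, so this composition is an isometric embedding. Thus the ball of radius $5R$ in $\Sigma$ maps isometrically onto a flat disc. Let $B_\sigma$ be the concentric ball of radius $2R$.

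If an edge of $\Sigma$ lies in $B_\sigma$ and in $B_{\sigma'}$, then $\sigma'$ lies in the ball of radius $5R$ about the barycenter of $\sigma$. The areas of triangles are bounded below. So each edge lies in at most $C_3R^2$ of the balls $B_\sigma$, where $C_3$ depends only on $X$. Hence
\[\sum_{\sigma\text{ deep}}\ \sum_{e\subset B_\sigma}\gap(e)\le C_3R^2\cdot2C_2N.\]
It follows that for some deep $\sigma$, all gaps in $B_\sigma$ are at most $4C_2C_3R^2$. The constant $4C_2C_3$ does not depend on $R$. So for large $R$, Lemma \ref{uniform} shows that every edge in the concentric disc of radius $R$ has gap at most $W$. Since $R$ was arbitrary, Lemma \ref{compactness} gives a flat of finite type, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cuts}, the relative area in $G$ of a trivial word $w$ is at most
\begin{equation}\label{area}
N(w)+C_1\big(|w|+N(w)\big).
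\end{equation}
The projection of $c(w)$ is an edge loop in $X$ of length $O(|w|)$. A van Kampen diagram for it in $X$ with the fewest triangles has $N(w)$ triangles. It is reduced, so its interior vertices have angle at least $2\pi$ and it is CAT$(0)$. Its area is therefore at most quadratic in its boundary length. So $N(w)=O(|w|^2)$, which proves (1).

If $X$ contains no flat of finite type, then \eqref{area} is linear in $|w|$ by Proposition \ref{linear}. So $G$ is hyperbolic relative to $\PP$.

Conversely, suppose $E$ is a flat of finite type. Send each point of $E$ to a point of $Z_\sigma$, where $\sigma$ is a triangle of $E$ containing it. The gaps of $E$ are bounded, so this gives a coarsely Lipschitz map from $E$ to $Z$, and hence to the cusped space of $(G,\PP)$. Each member of $\PP$ fixes a vertex of $X$, so the cusped space has a coarsely Lipschitz equivariant map to $X$. The composition is at bounded distance from the inclusion of $E$. Thus the Euclidean plane embeds quasi-isometrically in the cusped space, and $(G,\PP)$ is not relatively hyperbolic.
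\end{proof}

\subsection{Flaring is necessary}

\begin{proof}[Proof of Theorem \ref{absolute}]
By Theorem \ref{main} with $\PP$ empty, it is enough to show that $\tG$ is hyperbolic whenever $G$ is. So suppose $G$, and hence $Z$, is hyperbolic. Up to quasi-isometry, $\tZ$ is the total space of a tree of hyperbolic spaces over $T$. We verify the hypothesis of Theorem \ref{BFKS}.

Fix $k$, and let $\alpha,\beta$ be $k$--sections over a segment of $T$ whose distance in the vertex spaces is greater than $M$ at each interior vertex. We will choose $M$ in terms of $k$.

\begin{claim}
If $M$ is large enough, the segment projects to a geodesic of $X$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $v$ be the image of an interior vertex, and let $e,e'$ be the images of the two edges at that vertex. They are distinct because $T\to X^{(1)}$ is a covering. The two sections give points of $Z_v$ which are more than $M$ apart, and each is within a distance $k'=k'(k)$ of both $Z_e$ and $Z_{e'}$.

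There are finitely many $G_v$--orbits of pairs of edges at $v$ whose fibers come within $2k'$ of each other. For each such pair, $G_e\cap G_{e'}$ acts with finitely many orbits on the intersection of the $k'$--neighborhoods of $Z_e$ and $Z_{e'}$. So for large $M$ this group is infinite. By Lemma \ref{angle}, the projected path is a local geodesic at $v$. As $X$ is CAT$(0)$, it is a geodesic.
\end{proof}

The projection $Z\to X$ is Lipschitz. So by the claim, the images of $\alpha$ and $\beta$ in $Z$ are quasigeodesics whose constants depend only on $k$. Suppose they are within $B$ at both ends, and that the segment is long compared with $B$. By hyperbolicity of $Z$, the middle point of $\alpha$ is within a distance depending only on $k$ of some point of $\beta$. Projecting to $X$ shows that the same holds for the middle point of $\beta$. By \eqref{proper}, the distance between the two sections in the middle vertex space is then bounded in terms of $k$ alone. Choosing $M$ larger than this bound gives a contradiction.

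So the length of the segment is bounded in terms of $k$ and $B$. By Theorem \ref{BFKS}, $\tZ$ is hyperbolic, and hence so is $\tG$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alizadeh} D.~Alizadeh, \emph{Combining relatively hyperbolic groups over a complex of groups}, arXiv:2510.02602.

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101; addendum and correction, 43 (1996), 783--788.

\bibitem{BP} W.~A.~Bogley and S.~J.~Pride, \emph{Aspherical relative presentations}, Proc. Edinburgh Math. Soc. 35 (1992), 1--39.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Brinkmann} P.~Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. 10 (2000), 1071--1089.

\bibitem{Dahmani} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003), 933--963.

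\bibitem{Gersten} S.~M.~Gersten, \emph{Cohomological lower bounds for isoperimetric functions on groups}, Topology 37 (1998), 1031--1072.

\bibitem{GM} D.~Groves and J.~F.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008), 317--429.

\bibitem{Halder} R.~Halder, \emph{A combination theorem for trees of metric bundles}, arXiv:2206.14692.

\bibitem{Hruska} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010), 1807--1856.

\bibitem{Kapovich} M.~Kapovich, \emph{Problems on boundaries of groups and Kleinian groups}, problem list, 2008.

\bibitem{KS} M.~Kapovich and P.~Sardar, \emph{Trees of Hyperbolic Spaces}, Math. Surveys Monogr. 282, Amer. Math. Soc., 2024.

\bibitem{Martin} A.~Martin, \emph{Non-positively curved complexes of groups and boundaries}, Geom. Topol. 18 (2014), 31--102.

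\bibitem{MO} A.~Martin and D.~Osajda, \emph{A combination theorem for combinatorially non-positively curved complexes of hyperbolic groups}, arXiv:1807.10016.

\bibitem{MR} M.~Mj and L.~Reeves, \emph{A combination theorem for strong relative hyperbolicity}, Geom. Topol. 12 (2008), 1777--1798.

\bibitem{MS} M.~Mj and P.~Sardar, \emph{A combination theorem for metric bundles}, Geom. Funct. Anal. 22 (2012), 1636--1707.

\bibitem{Olshanskii89} A.~Yu.~Olshanskii, \emph{Diagrams of homomorphisms of surface groups}, Siberian Math. J. 30 (1989), 961--979.

\bibitem{Olshanskii} A.~Yu.~Olshanskii, \emph{On residualing homomorphisms and $G$--subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem{Osin} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no.~843.

\bibitem{PP} A.~Pal and S.~Paul, \emph{Complex of relatively hyperbolic groups}, arXiv:1703.03948.

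\bibitem{Stallings} J.~R.~Stallings, \emph{Non-positively curved triangles of groups}, in Group Theory from a Geometrical Viewpoint, World Scientific, 1991, 491--503.

\bibitem{Yang} W.~Yang, \emph{Limit sets of relatively hyperbolic groups}, Geom. Dedicata 156 (2012), 1--12.

\end{thebibliography}

\end{document}
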